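\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Orthonormal systems of waves in higher dimensions]{Sharp maximal estimates for orthonormal systems of waves in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal estimate for the half-wave operator with orthonormal data and $\ell^\beta$ coefficients. We find the optimal Sobolev exponent, up to the endpoint, for every $\beta$ in dimensions $4\le n\le7$. In every higher dimension we find it for $\beta\ge6/5$ and for $\beta$ close to $1$. It differs from the exponent conjectured by Kinoshita, Ko and Shiraki, and an arithmetic example shows that our formula in turn fails for some $\beta$ when $n\ge14$. The main tool is a broad--narrow decomposition for orthonormal systems, which we prove using von Neumann entropy.
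\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $U_t=e^{it\sqrt{-\Delta}}$ on $\R^n$, and let $\B^n$ be the unit ball. The operator $f\mapsto\sup_{0<t<1}|U_tf|$ is bounded from $H^s$ to $L^2(\B^n)$ exactly when $s>\frac12$ \cite{Cowling,Walther}. The corresponding inequality for the density of a system of fermions is
\begin{equation}\label{main}
\Big\|\sup_{0<t<1}\sum_j\lambda_j|U_tf_j|^2\Big\|_{L^\beta(\B^n)}\lesssim\|\lambda\|_{\ell^\beta},
\end{equation}
required for all orthonormal systems $(f_j)_j$ in $H^s(\R^n)$ and all $\lambda_j\ge0$. The problem is to find the least regularity $s$ for each $1\le\beta\le\infty$. Throughout, $p=\beta/(\beta-1)$ is the conjugate exponent.

\subsection{Previous works}
Estimates of this kind were first considered for the Schr\"odinger equation \cite{BLN,BKS}. Kinoshita, Ko and Shiraki \cite{KKS} introduced \eqref{main}, showed that it requires
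\begin{equation}\label{old}
s\ge\max\Big\{\frac n{2p},\ \frac12+\frac{n-1}{4p}\Big\},
\end{equation}
and conjectured that this is the threshold. They obtained partial results for $n=2,3,4$. For $n=3,4$ their sufficient condition is $s>\max\{\frac n2-\frac{2n-1}{4\beta},\frac{2n-1}4-\frac{2n-3}{4\beta}\}$.

Ko, Lee and Shiraki \cite{KLS} then found the sharp Hilbert--Schmidt bound. They proved \eqref{main} under strict inequality in \eqref{old} when $n=3$, when $n=2$ and $\beta\le2$, and when $n\ge4$ and $\beta\ge2$. For $n\ge4$ and $1<\beta<2$, they obtained $s>\frac12+\frac{n-2}{2p}$ by interpolation.

\subsection{Main results}
Define
\[
s_n(\beta)=\max\Big\{\frac n{2p},\ \frac14+\frac{n-1}{2p},\ \frac12+\frac{n-1}{4p}\Big\}.
\]
The three terms dominate for $p\le2$, for $2\le p\le n-1$, and for $p\ge n-1$, respectively.

\begin{theorem}\label{t:low}
Let $4\le n\le7$ and $1\le\beta\le\infty$. Then \eqref{main} holds if $s>s_n(\beta)$ and fails if $s<s_n(\beta)$.
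\end{theorem}

\begin{theorem}\label{t:high}
Let $n\ge8$. Suppose that $p\le6$, that is $\beta\ge\frac65$, or that $p\ge p_n:=2+\lfloor\frac n2\rfloor\frac{n-4}2$. Then \eqref{main} holds if $s>s_n(\beta)$ and fails if $s<s_n(\beta)$.
\end{theorem}

In particular, the conjecture of \cite{KKS} is false for every $n\ge4$. One might expect $s_n(\beta)$ to be the threshold in all these dimensions, but this is also false.

\begin{theorem}\label{t:fail}
Let $n\ge14$ and $12<p<\frac{(n-1)(n+3)}{16}$. Then \eqref{main} fails for some $s>s_n(\beta)$.
\end{theorem}

Thus, for large $n$, the maximal interval starting at $\beta=1$ on which \eqref{old} is the threshold has length comparable to $n^{-2}$. We do not find the threshold when $n\ge8$ and $6<p<p_n$. In particular, we do not know whether Theorem~\ref{t:low} extends to $8\le n\le13$. The endpoint $s=s_n(\beta)$ and the case $n=2$ are not treated.

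\medskip
\textbf{Novelty of the paper.}
By duality, we must count the large eigenvalues of a weighted extension operator for the cone. For one function, the method of Bourgain and Guth \cite{BG}, as used in \cite{DZ}, gives a dichotomy at each point: either the significant directions lie near a subspace, and decoupling applies, or a multilinear estimate applies. For a system, different linear combinations select different subspaces, and there need be no basis adapted to all of them.

Lemma~\ref{l:bn} supplies a dichotomy for systems. We measure the concentration along each direction by a sum of conditional entropies over many scales. In a limit these quantities become commuting operators, and their joint spectral decomposition gives the dichotomy. For $n\ge6$ we use the lemma twice: first to locate the subspaces on which decoupling fails, and then to bound the operator on those subspaces.

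\subsection{Pointwise convergence}
If $\gamma_0=\sum_j\lambda_j|f_j\rangle\langle f_j|$, then $\gamma(t)=U_t\gamma_0U_{-t}$ has density $\rho_{\gamma(t)}=\sum_j\lambda_j|U_tf_j|^2$.

\begin{corollary}
Let $n$ and $\beta<\infty$ be as in Theorem~\ref{t:low} or~\ref{t:high}, and let $s>s_n(\beta)$. If $(f_j)_j$ is orthonormal in $H^s$ and $\lambda\in\ell^\beta$, then $\rho_{\gamma(t)}\to\rho_{\gamma_0}$ almost everywhere as $t\to0$.
\end{corollary}

Indeed, finite sums converge because $s>\frac12$, and \eqref{main} controls the tail.

\subsection*{Organization of the paper}
Section~\ref{s:nec} contains the examples. Section~\ref{s:red} reduces the positive results to a Schatten bound, and Section~\ref{s:further} derives that bound from three estimates. Two of them are proved in Section~\ref{s:two} from the broad--narrow lemma, whose proof occupies Section~\ref{s:entropy}. Appendix~\ref{a:dec} treats weighted decoupling, and Appendix~\ref{a:plank} proves the third estimate.

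\subsection*{Notational conventions}
\begin{itemize}
\item Inequalities between self-adjoint operators are inequalities of quadratic forms. The Schatten classes are denoted by $\mathcal C^r$.
\item $\N(A>\mu)$ is the number of eigenvalues of $A$ exceeding $\mu$. We use freely that $\N(A+A'>\mu+\mu')\le\N(A>\mu)+\N(A'>\mu')$.
\item $A\lessapprox B$ means that $A\le C_\delta R^\delta B$ for each $\delta>0$. Auxiliary objects in such a statement may depend on $\delta$.
\item A term is \emph{negligible} if it is $O(R^{-L})$ for every $L$. Negligible terms are omitted.
\end{itemize}

\section{Necessary conditions}\label{s:nec}

\begin{proposition}\label{p:nec}
Let $3\le k\le n$. If \eqref{main} holds, then
\[
s\ge\frac14+\frac{n-1}{2p}\qquad\text{and}\qquad s\ge\frac12-\frac1{2k}+\frac{n-k}{2p}.
\]
\end{proposition}

The first condition and \eqref{old} give the negative parts of Theorems~\ref{t:low} and~\ref{t:high}. The second bound with $k=3$ exceeds the middle term of $s_n(\beta)$ when $p>12$. For general $k$, it exceeds the last term when $p<k(\frac{n+1}2-k)$. Taking $k$ nearest to $\frac{n+1}4$ proves Theorem~\ref{t:fail}.

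We use null coordinates $z=(x_+,y,x_-)$, where $x_\pm=(t\pm x_n)/\sqrt2$ and $y=(x_1,\dots,x_{n-1})$. In these coordinates a half-wave has the form
\[
Ef(z)=\int e^{i(x_+\xi+y\cdot\eta+x_-|\eta|^2/(2\xi))}f(\xi,\eta)\,d\xi\,d\eta,\qquad(\xi,\eta)\in(0,\infty)\times\R^{n-1}.
\]
If $f$ is supported in a fixed compact set, then $\|f\|_2$ is comparable to the $L^2$ norm of the initial datum.

By diagonalizing $\sum\lambda_j|Bf_j\rangle\langle Bf_j|$, we see that \eqref{main} extends to the image of an orthonormal system under a bounded operator $B$. Hence, if $F_1,\dots,F_N$ are disjoint subsets of a fixed compact set, rescaling \eqref{main} gives
\begin{equation}\label{test}
\int_{|x|<R}\sup_{0<t<R}\sum_j|F_j|^{-1}|E\one_{F_j}|^2\,dx\lesssim R^{2s}N^{1/\beta}.
\end{equation}
At a point where the phase varies by $O(c)$ modulo $2\pi$ on every $F_j$, with $c$ a small constant, the sum is $\gtrsim\sum_j|F_j|$. Below we take $|x|<R$ with $-R/4<x_1<-R/8$ and $0<x_n<R/4$. Then every choice $x_-=-y_1+O(R^{1/2})$ corresponds to a time $t\in(0,R)$.

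\subsection{Proof of the first condition}
Write $\eta=(\eta_1,\eta')$. For $(\xi_j,\eta'_j)\in R^{-1}\Z^{n-1}\cap[1,2]^{n-1}$, let
\[
F_j=\{|\xi-\xi_j|\le c/R,\ |\eta_1-\xi_j|\le cR^{-1/2},\ |\eta'-\eta'_j|\le c/R\}.
\]
Then $N\sim R^{n-1}$ and $\sum|F_j|\sim R^{-1/2}$. When $x_-=-y_1$, the phase varies by $O(c)$ on $F_j$. So \eqref{test} gives $n-\frac12\le2s+\frac{n-1}\beta$. \qed

\subsection{Proof of the second condition}
We adapt Bourgain's counterexample for the Schr\"odinger equation \cite{Bourgain}, in a form close to that of Luc\`a and Rogers \cite{LR}. Let $Q$ be a large integer, $R=Q^{2k}$, and $e=(Q^{-1},\dots,Q^{-(k-2)})$. Write $\eta=(\eta_1,\eta',\eta'')\in\R\times\R^{k-2}\times\R^{n-k}$, and similarly for $y$. For $\eta''_j\in R^{-1}\Z^{n-k}\cap[0,1]^{n-k}$, let $F_j$ be the union over $\mathbf a\in\{1,\dots,Q\}^{k-2}$ of the sets
\[
\Big\{|\xi-1|+\Big|\eta'-\frac{e}{2Q}-\frac{\mathbf a}Q\Big|+|\eta''-\eta_j''|\le\frac cR,\quad|\eta_1-1|\le cR^{-1/2}\Big\}.
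\]
Then $N\sim R^{n-k}$ and $\sum|F_j|\sim R^{1-k-1/k}$.

Take $x_-=4\pi Q^2h$, where $h$ is one of the $Q^{k-2}$ consecutive integers nearest to $-y_1/(4\pi Q^2)$. Then $|x_-+y_1|\lesssim R^{1/2}$. Up to a constant and an error $O(c)$, the phase on $F_j$ is
\[
(y'+2\pi Qhe)\cdot\mathbf a/Q+2\pi h|\mathbf a|^2.
\]
This is $O(c)$ modulo $2\pi$ if $y'$ lies within $c$ of $2\pi Q(\Z^{k-2}-he)$.

The points $he$ are $Q^{-1}$-separated modulo $\Z^{k-2}$. Indeed, if $Q^i$ is the largest power of $Q$ dividing $h-h'\ne0$, then $i\le k-3$ and the $(i+1)$th coordinates are separated. Thus, for each $y_1$, a positive proportion of every period cell of $2\pi Q\Z^{k-2}$ consists of such $y'$. So \eqref{test} gives $n+1-k-\frac1k\le2s+\frac{n-k}\beta$. \qed

\section{Localization and reductions}\label{s:red}

From now on $n\ge4$.

\subsection{Frequency localization and interpolation}
Let $P_0$ be a Littlewood--Paley projection to frequencies of size $1$. By scaling and the triangle inequality for the square root of the density, \eqref{main} holds for all $s>s_0$ if and only if
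\begin{equation}\label{loc}
\Big\|\sup_{0<t<R}\sum_j\lambda_j|U_tP_0f_j|^2\Big\|_{L^\beta(|x|<R)}\lessapprox R^{2s_0-n/p}\|\lambda\|_{\ell^\beta},\qquad R\ge1,
\end{equation}
for orthonormal systems in $L^2$. Low frequencies are handled by Bessel's inequality.

By interpolation in $\lambda$, the pairs $(1/\beta,s_0)$ satisfying \eqref{loc} form a convex set. It contains $(1/\beta,s_n(\beta))$ for $p=\infty$ by \cite{Cowling}, and for $p\le2$ by \cite{KLS}. It therefore suffices to treat $p=\min\{n-1,6\}$, and also $p=p_n$ when $n\ge8$.

\subsection{Duality}
Let $E_0$ be the restriction of $E$ to $L^2$ functions supported in $\{1\le\xi\le2,\ \eta/\xi\in[-\frac12,\frac12)^{n-1}\}$. Call $w:\R^{n+1}\to[0,1]$ \emph{admissible} if it is supported in $\{|z|\lesssim R\}$, has $\|w\|_1\gtrsim1$, and satisfies
\begin{equation}\label{frost}
\int_{|z-z_0|<r}w\lesssim r^n\qquad(z_0\in\R^{n+1},\ r\ge1).
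\end{equation}
Put $(c_0,c_1,c_2)=(0,2,3)$.

\begin{proposition}\label{p:main}
Let $2\le k\le n$ and $l\in\{0,1,2\}$, and suppose that $k+1\le p-l\le\frac{k(n-1)}2$. Set $a=1-\frac2k$ if $p\le n-1$, and $a=0$ otherwise. Then every admissible $w$ satisfies
\[
\tr(E_0^*wE_0)^p\lessapprox R^\varsigma\|w\|_1,
\]
where
\[
\varsigma=\max\Big\{\frac p2-1,\ p-\frac{n+1}2,\ p-k-1,\ p-1-\frac{c_l+a}2-\frac{p-l}k\Big\}.
\]
\end{proposition}

This implies \eqref{loc} with $2s_0=(n+\varsigma)/p$, by the duality argument of \cite{FS}. To see this, cover the annulus by finitely many rotated and dilated copies of the domain of $E_0$. The density $\varrho=\sum\lambda_j|E_0f_j|^2$ has bounded Fourier support, so its supremum on a unit cube is bounded by a summable combination of its integrals over translated cubes. It thus suffices to bound $\int\varrho W$, where $W\ge0$, $\|W\|_p=1$, and $W$ is constant on the unit lattice cubes in $(x,t)$ and nonzero on at most one cube in each vertical column. Now
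\[
\int\varrho W\le\|\lambda\|_{\ell^\beta}\|E_0^*WE_0\|_{\mathcal C^p}.
\]
The nonempty dyadic level sets of $W$ have admissible indicators and measure $O(R^n)$. Summing over them costs only $\log R$.

We use the following parameters.
\[
\begin{array}{c|cccc}
n&p&k&l&\varsigma\\\hline
4&3&2&0&1/2\\
5&4&2&0&1\\
6&5&3&1&3/2\\
\ge7&6&3&2&2\\
\ge8&p_n&\lfloor n/2\rfloor&2&p_n-(n+1)/2
\end{array}
\]
In each row $(n+\varsigma)/(2p)=s_n(\beta)$. Thus Theorems~\ref{t:low} and~\ref{t:high} follow from Proposition~\ref{p:main}.

\subsection{Wave packets}
Fix a large integer $m$. We may assume that $R=\rho^{2m}$, where $\rho$ is a large power of $2$. We shall prove Proposition~\ref{p:main} with an extra factor $\rho^C$, which suffices because $m$ is arbitrary. Exponents $C$ in $\rho^C$ depend only on $n$; other constants may depend on $m$.

A \emph{cap} is a dyadic subcube $\tau$ of $[-\frac12,\frac12)^{n-1}$. It has \emph{level} $i$ if its side is $\theta_i=\rho^{-i}$, $0\le i\le m$. For a cap with centre $\omega_\tau$ and side $\theta$, put
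\[
L_\tau z=\big(x_++y\cdot\omega_\tau+\tfrac12x_-|\omega_\tau|^2,\ \theta(y+x_-\omega_\tau),\ \theta^2x_-\big),
\]
\[
\chi_\tau^D=\theta^{n+1}(1+|L_\tau\,\cdot|)^{-D},\qquad M_\tau^Dw=(w^q*\chi_\tau^D)^{1/q},\qquad q=\frac k2,
\]
where $D\ge n+2$. If $\tau\subset\sigma$, then $|L_\tau z|\lesssim|L_\sigma z|$, and therefore
\begin{equation}\label{conv}
\chi_\sigma^{D+n+2}*\chi_\tau^D\le C_D\chi_\tau^D.
\end{equation}
Also $\chi^D_\tau*\chi^D_\tau\sim\chi^D_\tau$. For a cap of level $i$, an omitted superscript means $D=(n+2)(m+1-i)$. Then $\chi_\sigma*\chi_\tau\lesssim\chi_\tau$ whenever $\tau\subset\sigma$. Waves with $\eta/\xi=\omega$ travel in the direction
\[
v(\omega)=(|\omega|^2/2,-\omega,1).
\]

Let $\varphi\in C_c^\infty(\{\frac12<\xi<\frac52,\ |\eta|_\infty<\xi\})$ equal $1$ on the domain of $E_0$. Let $\psi$ be a Schwartz function with compact Fourier support and $|\psi|\ge1$ on a large interval. Put $\Phi=\psi(x_-)E\varphi$. For $P=(\tau,\mathbf j)$, with $\tau$ of level $m$ and $\mathbf j\in\Z^n\times\{0\}$, define
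\[
\phi_P(z)=R^{-(n-1)/4}\Phi(L_\tau z-\mathbf j),\qquad z_P=L_\tau^{-1}\mathbf j.
\]
Fourier series on each cap give $\psi(x_-/R)E_0f=\sum c_P\phi_P$ with $\|c\|_2\sim\|f\|_2$. Conversely, any sum $\sum c_P\phi_P$ equals $\psi(x_-/R)Ef$ with $\|f\|_2\lesssim\|c\|_2$.

Packets with $|\mathbf j|>R^2$ are negligible on the support of an admissible weight. Let $\PP$ be the set of the remaining packets, and $\PP_\sigma$ the set of those with $\tau\subset\sigma$. For $w\ge0$ and $\QQ\subset\PP$, let $A_\QQ(w)$ be the operator on $\ell^2(\QQ)$ with quadratic form $\int w|\sum_{P\in\QQ}c_P\phi_P|^2$. Write $A_\sigma=A_{\PP_\sigma}$ and $A=A_\PP$. Plancherel's theorem and the Fourier support of the packets give
\begin{equation}\label{basic}
A(w)\lesssim R\|w\|_\infty,\qquad A_\tau(w)\lesssim A_\tau(w*\chi^D_\tau)\lesssim A_\tau(M^D_\tau w).
\end{equation}
For $\tau$ of level $m$ we also have
\begin{equation}\label{dens}
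\sum_{P\in\PP_\tau}|\phi_P|^2\lesssim R\,\theta_m^{n+1}.
\end{equation}
If $\sigma$ has side $\theta$, the change of variables $L_\sigma$ identifies $A_\sigma(w)$ with $\theta^{-2}A(w\circ L_\sigma^{-1})$, formed with packets of scale $R\theta^2$ in place of $R$. We call this \emph{rescaling}.

Finally, we group the packets into wave envelopes, as in \cite{GWZ}. Two packets $P,P'$ belong to the same \emph{bundle} of level $i$ if the following holds for every $h\le i$: they lie in the same $\PP_\tau$ with $\tau$ of level $h$, and $L_\tau z_P$, $L_\tau z_{P'}$ lie in the same half-open lattice cube of side $R\theta_h^2$. These partitions are nested, and bundles of level $m$ are single packets. The packets of a bundle $T$ of level $i$ with cap $\tau$ are negligible outside
\[
T^*=\{z:|L_\tau(z-z_T)|\le R^{1+\delta}\theta_i^2\},
\]
where $z_T=z_P$ for some $P\in T$. The \emph{axis} of $T$ is the line $z_T+\R v(\omega_\tau)$. For fixed $\tau$, the sets $T^*$ have overlap $\lesssim R^{C\delta}$. Hence
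\begin{equation}\label{bundle}
A_\tau(w)\lessapprox\bigoplus_{T\subset\PP_\tau}A_T(w).
\end{equation}

\section{Further reduction to three estimates}\label{s:further}

The first estimate says that the decoupling inequality of dimension $k$ is valid up to an error in $\mathcal C^{k+1}$.

\begin{proposition}\label{p:A}
Let $\sigma$ have level $i<m$, let $\QQ\subset\PP_\sigma$, and let $0\le w\in L^1\cap L^\infty$. There is $B\ge0$ on $\ell^2(\QQ)$ such that
\[
A_\QQ(w)\lessapprox\bigoplus_\tau A_{\QQ\cap\PP_\tau}(M_\tau w)+B,\qquad
\tr B^{k+1}\lesssim\rho^C\theta_i^{n+1}\int(w/\theta_i^2)^{k+1},
\]
where $\tau\subset\sigma$ runs over the caps of level $i+1$.
\end{proposition}

The second gives a gain on subspaces that split along bundles.

\begin{proposition}\label{p:B}
Let $\sigma$ have level $j$, let $j<i\le m$, and put $\vartheta=\theta_i/\theta_j$. Let $\Pi=\bigoplus_T\Pi_T$, where $\Pi_T$ is an orthogonal projection on $\ell^2(T)$ and $T\subset\PP_\sigma$ runs over the bundles of level $i$. If $0\le w\le\alpha\lesssim1$ and $l\in\{0,1,2\}$, there is $B\ge0$ such that
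\[
\Pi A_\sigma(w)\Pi\lessapprox\Pi\Big(\bigoplus_\tau A_\tau(w)\Big)\Pi+B,\qquad
\tr B^{l+1}\lesssim\rho^C(\alpha R)^l\vartheta^{c_l}\tr\big(\Pi A_\sigma(w)\big),
\]
where $\tau\subset\sigma$ runs over the caps of level $j+1$.
\end{proposition}

The third is where the dimension condition \eqref{frost} enters.

\begin{proposition}\label{p:C}
Let $w$ be admissible, $j\le i$, $\alpha\ge0$ and $2\le r\le n-1$. Put $w_{\sigma,\alpha}=(w*\chi_\sigma)\one_{\{w*\chi_\sigma>\alpha\}}$. Then
\[
\sum_\sigma\sum_{\tau\subset\sigma}\int(w_{\sigma,\alpha}*\chi_\tau)^r\lessapprox\big(\theta_i\max\{1,\alpha/\theta_j\}\big)^{r-n+1}\|w\|_1,
\]
where $\sigma$ has level $j$ and $\tau$ has level $i$.
\end{proposition}

\subsection{Deduction of Proposition~\ref{p:main}}
Let $\mathbf A_j=\bigoplus_\sigma A_\sigma(w*\chi_\sigma)$, summed over the caps of level $j$. We prove by downward induction on $j$ that
\begin{equation}\label{ind}
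\N(\mathbf A_j>\mu)\lessapprox\rho^CR^\varsigma\mu^{-p}\|w\|_1,\qquad\mu\ge1.
\end{equation}
The case $j=0$ suffices, since $A(w)\lesssim\mathbf A_0\lesssim R$ and $\tr\mathbf A_j\lesssim\|w\|_1$. By this trace bound, it is enough to prove \eqref{ind} with $C_\delta R^\delta\mu$ in place of $\mu$ on the left.

For $j=m$, we discard the part of the weight below $\mu/R$ using \eqref{basic}, and bound the trace of the rest using \eqref{dens}. This gives
\[
\N(\mathbf A_m>C\mu)\lesssim\theta_m^{n+1}(R/\mu)^p\sum_\tau\int(w*\chi_\tau)^p.
\]
Proposition~\ref{p:C} with $\alpha=0$ and $r=\min\{p,n-1\}$ now yields \eqref{ind}.

Let $j<m$, and fix $1\le\mu\lesssim R$. After a dyadic decomposition of the weights, it suffices to treat
\[
\mathbf V=\bigoplus_\sigma A_\sigma(g_\sigma),\qquad g_\sigma=(w*\chi_\sigma)\one_{\{\alpha/2<w*\chi_\sigma\le\alpha\}},\qquad\mu/R\le\alpha\lesssim1.
\]

\emph{Step 1: exceptional subspaces.}
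Let $\tau\subset\sigma$ have level $i\ge j$, and let $\tau_h$ be its ancestor of level $h$. Put
\[
W_\tau=\sum_{h=j}^i(\theta_j/\theta_h)^aM_\tau(g_\sigma*\chi_{\tau_h}),\qquad
\mathbf D_i=\bigoplus_\tau\bigoplus_{T\subset\PP_\tau}A_T(W_\tau),
\]
with caps and bundles of level $i$. By \eqref{basic} and \eqref{bundle}, $\mathbf V\lessapprox\mathbf D_j$. By Minkowski's inequality and \eqref{conv}, $M_{\tau'}W_\tau\lesssim W_{\tau'}$ for $\tau'\subset\tau$.

Apply Proposition~\ref{p:A} to each bundle $T$ with the weight $W_\tau\one_{T^*\cap\{W_\tau>\mu/R\}}$, and then use \eqref{bundle}. We obtain
\begin{equation}\label{chain}
\mathbf D_i\lessapprox\mathbf D_{i+1}+\mathbf B_i+\mu,
\end{equation}
where $\mathbf B_i\ge0$ is block diagonal with respect to the bundles of level $i$. Moreover, with $p_1=p-l\ge k+1$,
\begin{equation}\label{Ni}
\begin{aligned}
N_i:=\tr(\mathbf B_i/\mu)^{k+1}&\lesssim\rho^C\theta_i^{n+1}\sum_\tau\int_{W_\tau>\mu/R}\Big(\frac{W_\tau}{\mu\theta_i^2}\Big)^{k+1}\\
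&\le\rho^C\theta_i^{n+1}(R\theta_i^2)^{-k-1}\Big(\frac R\mu\Big)^{p_1}\sum_\tau\int W_\tau^{p_1}.
\end{aligned}
\end{equation}
For $i=m$ the same holds with $\mathbf D_{m+1}=0$, by H\"older's inequality and \eqref{dens}, because $\mathbf D_m$ is diagonal.

Let $Z_i$ be the span of the eigenvectors of $\mathbf B_i,\dots,\mathbf B_m$ with eigenvalue greater than $\mu$, and let $Z_{m+1}=0$. Let $\Pi_i$ be the projection onto $Z_i\ominus Z_{i+1}$. It splits along the bundles of level $i$ and has rank at most $N_i$.

By \eqref{chain}, $\mathbf V\lessapprox\mu$ on $Z_j^\perp$, and $\mathbf D_i\lessapprox\mathbf B_i+\mu$ on the range of $\Pi_i$. H\"older's inequality then gives $\tr(\Pi_i\mathbf D_i)\lessapprox\mu N_i$. Write $\vartheta_i=\theta_i/\theta_j$. The term $h=i$ of $W_\tau$ and \eqref{basic} give
\begin{equation}\label{trace}
\tr(\Pi_i\mathbf V)\lesssim\vartheta_i^a\tr(\Pi_i\mathbf D_i)\lessapprox\vartheta_i^a\mu N_i.
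\end{equation}

\emph{Step 2: the operator on these subspaces.}
By the Cauchy--Schwarz inequality, $\mathbf V\lessapprox\mu+\sum_{i\ge j}\Pi_i\mathbf V\Pi_i$. The term $i=j$ has rank at most $N_j$. To the other terms we apply Proposition~\ref{p:B}, whose first term is a compression of an operator $\lesssim\mathbf A_{j+1}$. Using \eqref{trace} and $\alpha R\ge\mu$, we get
\begin{equation}\label{count}
\N(\mathbf V>C_\delta R^\delta\mu)\lesssim\N(\mathbf A_{j+1}>\mu)+\rho^C\sum_{i=j}^m\Big(\frac{\alpha R}\mu\Big)^l\vartheta_i^{c_l+a}N_i.
\end{equation}

\emph{Step 3: summation.}
Put $p_2=2p_1/k\in[2,n-1]$, and fix $j\le h\le i$. Split $g_\sigma*\chi_{\tau_h}$ into the part where it is at most $\alpha'=\theta_h$, and $O(\log R)$ parts where it is comparable to a dyadic number $\alpha'>\theta_h$. Each part $g$ satisfies
\[
(M_\tau g)^{p_1}\lesssim(\alpha')^{p_1-p_2}(g*\chi_\tau)^{p_2},\qquad g*\chi_\tau\lesssim w_{\sigma,\alpha/2}*\chi_\tau.
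\]
If $\alpha'>\theta_h$, we also have $g\lesssim w_{\tau_h,c\alpha'}$. Define
\[
\Lambda=\begin{cases}\max\{1,\alpha/\theta_j,\alpha'/\theta_h\},&p\le n-1,\\ \max\{1,\alpha/\theta_j\},&p>n-1.\end{cases}
\]
Proposition~\ref{p:C}, used at level $j$ or at level $h$, gives
\[
\sum_\tau\int(g*\chi_\tau)^{p_2}\lessapprox(\theta_i\Lambda)^{p_2-n+1}\|w\|_1.
\]
In the first case $ap_1=p_1-p_2$. In the second case $a=0$ and $\alpha'\lesssim\max\{\alpha,\theta_j\}$. So in both cases
\[
\alpha^l(\theta_j/\theta_h)^{ap_1}(\alpha')^{p_1-p_2}\lesssim(\theta_j\Lambda)^{p-p_2}.
\]
Inserting these bounds in \eqref{Ni}, we find that the $i$th summand in \eqref{count} is
\[
\lessapprox\rho^C\mu^{-p}\|w\|_1\,(R\theta_i^2)^{p-k-1}\,(\vartheta_i^{-2})^{p-1-(c_l+a+p_2)/2}\,\max_\Lambda\theta_j^{2-p}\Lambda^{p-n+1}.
\]
We have $\Lambda\ge1$, and $\Lambda\lesssim\theta_j^{-1}$ when $p>n-1$. Hence the last factor is $\lesssim(\theta_j^{-2})^{\varsigma}$. The three numbers $R\theta_i^2$, $\vartheta_i^{-2}$ and $\theta_j^{-2}$ are at least $1$, their product is $R$, and their exponents are at most $\varsigma$. This proves \eqref{ind}. \qed

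\section{Proof of Propositions~\ref{p:A} and~\ref{p:B}}\label{s:two}

\subsection{Two lemmas}
Call $S\subset\R^{n-1}$ \emph{flat} if the vectors $v(\omega)$, $\omega\in S$, span a space of dimension at most $k$. For $k=2$, a flat set has at most two points.

\begin{lemma}\label{l:dec}
Let $\tau$ run over caps of side $\theta\ge R^{-1/2}$ within distance $\theta$ of a flat set, and let $f_\tau$ be a linear combination of packets in $\PP_\tau$. Then, for all $w\ge0$,
\[
\int w\Big|\sum_\tau f_\tau\Big|^2\le C_{\delta,D}\,\theta^{-\delta}\sum_\tau\int M_\tau^Dw\,|f_\tau|^2.
\]
\end{lemma}

This is proved in Appendix~\ref{a:dec}. To state the second lemma, let $H$ be a power of $2$, and let $\Omega$ be the set of caps of side $1/H$. For $\nu\in\Omega$ put $v_\nu=v(\omega_\nu)$. A set $V\subset\Omega$ is \emph{$\kappa$-narrow} if $|v_{\nu_0}\wedge\dots\wedge v_{\nu_k}|<\kappa$ for all $\nu_0,\dots,\nu_k\in V$. By compactness in the Hausdorff metric, for each $K$ there is $\kappa(K)>0$, independent of $H$, such that the centres of any $\kappa(K)$-narrow set lie within $1/K$ of a flat set.

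A \emph{grid} consists of a cube $c_*\subset\R^{n+1}$ of side $r_0H^J$ and its partitions $\D_j$ into cubes of side $r_0H^j$, $0\le j\le J$. The elements $b\in\D_0$ are called \emph{cells}. Given $c'\in\D_j$ with $j\ge1$, project the centres of its subcubes $c\in\D_{j-1}$ along $v_\nu$ to $\{x_-=0\}$. A \emph{$\nu$-row} of $c'$ is the union of the subcubes whose projected centres lie in one lattice cube of side $r_0H^{j-1}$.

A \emph{$\nu$-energy} assigns a positive semidefinite $N\times N$ matrix to each cube of the grid and to each $\nu$-row $\mathsf r$, in such a way that
\begin{equation}\label{energy}
\E_\nu(c)\le\E_\nu(\mathsf r),\qquad\sum_{\mathsf r\text{ a row of }c'}\E_\nu(\mathsf r)\le C_0\E_\nu(c'),\qquad\E_\nu(c_*)\le C_0I,
\end{equation}
where $c$ is any of the subcubes forming $\mathsf r$.

\begin{lemma}[Broad--narrow decomposition]\label{l:bn}
Let $\kappa,\delta>0$ and $C_0\ge1$. For every sufficiently large $H$ and every $\eta>0$, there is $C_1$ with the following property. Suppose that we are given
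\begin{itemize}
\item a grid, an integer $N$, and energies $\E_\nu$ for $\nu\in\Omega$;
\item for each cell $b$, a finite-dimensional Hilbert space $\G_b=\bigoplus_\nu\G_{b,\nu}$ and a vector $u_b=(u_{b,\nu})_\nu\in\G_b\otimes\CC^N$;
\item self-adjoint contractions $Q_b$ on $\G_b$ whose quadratic forms are nonpositive on $\bigoplus_{\nu\in V}\G_{b,\nu}$ for every $\kappa$-narrow $V$.
\end{itemize}
Then there are matrices $0\le Y_{b,\nu}\le I$ on $\CC^N$ such that
\begin{equation}\label{bn1}
\sum_b\tr\big(Y_{b,\nu}\E_\nu(b)Y_{b,\nu}\big)^{\frac{k+1}k}\le C_1H^{\delta J}N\qquad(\nu\in\Omega),
\end{equation}
and the vectors $u''_{b,\nu}=(I-Y_{b,\nu})u_{b,\nu}$ satisfy
\begin{equation}\label{bn2}
\sum_b\langle Q_bu''_b,u''_b\rangle\le\eta\sum_b\|u_b\|^2.
\end{equation}
\end{lemma}

\subsection{Proof of Proposition~\ref{p:A}}
After rescaling, $\sigma$ is the unit cap. All operators below are restricted to $\QQ$. Fix $\delta$ and $D$. We claim that, for $K$ large, $H$ large depending on $K$, and packets of any scale $r\in[H^2,R]$,
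\begin{equation}\label{stepA}
A(w)\le K^\delta\bigoplus_\tau A_\tau(M_\tau^Dw)+\bigoplus_{\nu\in\Omega}A_\nu(M_\nu^Dw)+B,\qquad\|B\|_{\mathcal C^{k+1}}\lesssim R^{C\delta}\|w\|_{k+1}.
\end{equation}
Here $\tau$ runs over the caps of side $1/K$, and $B\ge0$.

Granting this, apply it repeatedly, after rescaling, to each resulting cap of side at least $H/\rho$. Split the remaining caps into caps of side $1/\rho$ by the Cauchy--Schwarz inequality and \eqref{basic}. A chain of caps has at most $\log\rho/\log K$ steps. For $D$ large, \eqref{conv} shows that each step costs at most $C_DK^\delta$, including the choice between the two sums. For large $K$ the total loss is $\lesssim\rho^{2\delta}$. There are at most $\rho^C$ error terms, and by Young's inequality each has norm $\lesssim\rho^C\|w\|_{k+1}$ if $\delta$ is small. This gives the proposition.

To prove \eqref{stepA}, take a grid centred at the origin with $r_0=H^2$ and side between $R^4$ and $HR^4$. The part of $w$ outside the grid contributes an operator of trace $\lesssim\|w\|_{k+1}$, so we discard it. Let $B$ be the positive part of $A(w)$ minus the two direct sums. Given $\mu>0$, let $N=\N(B>\mu)$. Arrange the corresponding orthonormal eigenvectors as vectors $c_P\in\CC^N$, so that $\sum c_Pc_P^*=I$. Let $u=\sum c_P\phi_P$, and let $u_\tau,u_\nu$ be its partial sums over caps. Then
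\begin{equation}\label{muN}
\mu N\le\int w|u|^2-K^\delta\sum_\tau\int M_\tau^Dw\,|u_\tau|^2-\sum_\nu\int M_\nu^Dw\,|u_\nu|^2.
\end{equation}

\emph{The energies.}
Write $u_\nu=\psi(x_-/r)u_\nu^\circ$ with $u_\nu^\circ$ a free wave, and $z=(X,x_-)$. For a cube $c$ with centre $(X_c,t_c)$ and side $\ell$, put
\[
\E_\nu(c)=\int(u_\nu^\circ u_\nu^{\circ*})(X,t_c)\,(1+|X-X_c|/\ell)^{-2n}\,dX.
\]
For a row of $c'$, use a large constant times the same expression. There $\ell$ is the side of the subcubes, and $(X_c,t_c)$ is replaced by the point of the central line of the row with $x_-=t_{c'}$.

In a frame moving along $v_\nu$, propagation of $u_\nu^\circ$ for a time $O(H\ell)$ is a Fourier multiplier whose derivatives of order $h$ are $O(\ell^h)$, because $\ell\ge H$. Such a multiplier is bounded on $L^2$ with the weight above, by the Leibniz rule and duality. This gives the first inequality in \eqref{energy}. The second follows by summing the weights, and the third from conservation of the $L^2$ norm. The constant $C_0$ is independent of $H$.

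If $b$ is a cell with centre $z_b$, the Cauchy--Schwarz inequality applied to the propagator kernel gives, for self-adjoint $Y$,
\begin{equation}\label{point}
|Yu_\nu(z)|^2\lesssim_H(1+|z-z_b|)^{2n}\,\|Y\E_\nu(b)Y\|.
\end{equation}

\emph{The forms.}
Put $w_b=w\one_b$ and $M'_\tau=M_\tau^{D+4nk}$. For caps of side at least $1/H$ we have $\sum_bM'_\tau w_b\le CM_\tau^Dw$, since the extra decay is summable over the cells. Let $\G_{b,\nu}$ be the span of the packets of $\PP_\nu$ in $L^2(M'_\nu w_b)$. On $\G_b$ consider the form
\[
(f_\nu)_\nu\mapsto\int w_b\Big|\sum_\nu f_\nu\Big|^2-C_{\delta,D}K^{\delta/2}\sum_\tau\int M'_\tau w_b\Big|\sum_{\nu\subset\tau}f_\nu\Big|^2.
\]
Its norm is $O_H(1)$, by \eqref{basic} and $M'_\tau w_b\lesssim_HM'_\nu w_b$. By Lemma~\ref{l:dec}, it is nonpositive on $\kappa(K)$-narrow sets.

Normalize these forms and apply Lemma~\ref{l:bn} with $u_{b,\nu}=u_\nu$ and with $\eta$ small depending on $H$. On each cell write $u_\nu=u''_{b,\nu}+Y_{b,\nu}u_\nu$. Use \eqref{bn2} for the first part, and then substitute $u''_{b,\nu}=u_\nu-Y_{b,\nu}u_\nu$ in the result. If $K$ is large, the terms not involving $Y$ are absorbed by the negative terms of \eqref{muN}. By \eqref{point} and \eqref{bn1}, what remains is
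\begin{align*}
\mu N\lesssim_H\sum_{b,\nu}\int M'_\nu w_b\,|Y_{b,\nu}u_\nu|^2
&\lesssim_H\sum_{b,\nu}\|w_b\|_{k+1}\|Y_{b,\nu}\E_\nu(b)Y_{b,\nu}\|\\
&\lesssim R^{4\delta}\|w\|_{k+1}N^{\frac k{k+1}}.
\end{align*}
This is a weak $\mathcal C^{k+1}$ bound for $B$. Since $\#\PP\le R^C$, the strong bound follows with a logarithmic loss. \qed

\subsection{Proof of Proposition~\ref{p:B}}
For $l=0$, take $B=\Pi A_\sigma(w)\Pi$. Let $l=1$ or $2$, and rescale. Consider packets of scale $r$ and bundles whose caps have side $\vartheta\le1/H$. We claim that, for any $K$ and sufficiently large $H$,
\begin{equation}\label{stepB}
\begin{gathered}
\Pi A(w)\Pi\le C\,\Pi\Big(\bigoplus_\tau A_\tau(w)+\bigoplus_{\nu\in\Omega}A_\nu(w)\Big)\Pi+B,\\
\tr B^{l+1}\lesssim R^{C\delta}(\alpha r)^l\vartheta^{c_l}\tr(\Pi A(w)).
\end{gathered}
\end{equation}
Here $\tau$ has side $1/K$, and $C$ is independent of $K$ and $H$. The proposition follows by the same iteration as before, during which $\vartheta$ grows by a factor at most $\rho$.

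Call $\nu,\nu'\in\Omega$ \emph{distant} if $\operatorname{dist}(\nu,\nu')\ge2n/H$. Each $\nu$ is distant from all but $O(1)$ caps. Let $\nu,\nu'$ be distant and let $T\subset\PP_\nu$ be a bundle. Then
\begin{equation}\label{slab}
\int_{T^*}\Big|\sum_{P\in\PP_{\nu'}}c_P\phi_P\Big|^2\lesssim_HR^\delta r\vartheta^2\|c\|_2^2.
\end{equation}
Indeed, after a shear the cap of $T$ is centred at $0$, so $x_+$ ranges over an interval of length $O(R^\delta r\vartheta^2)$ on $T^*$. For fixed $x_+$ we apply Plancherel's theorem in $(y,x_-)$. This is possible because $(\xi,\eta)\mapsto(\eta,|\eta|^2/(2\xi))$ is injective, with Jacobian $\gtrsim H^{-2}$, on the frequency support of $\PP_{\nu'}$.

Let $\Pi_\nu$ be the part of $\Pi$ in $\PP_\nu$. For a set $b$, put $w_b=w\one_b$ and $Z_b=\Pi_{\nu'}A(w_b)\Pi_\nu$. The range of $\Pi_\nu$ has an orthonormal basis whose elements are supported in single bundles. Applying the Cauchy--Schwarz inequality and \eqref{slab} to each of them gives
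\begin{equation}\label{HS}
\|Z_b\|_{\mathcal C^2}^2\lesssim_HR^\delta\alpha r\vartheta^2\tr(\Pi A(w_b)).
\end{equation}
Taking $b=\R^{n+1}$ proves \eqref{stepB} for $l=1$, with $B$ the positive part of the sum of the distant blocks.

For $l=2$ we use Lemma~\ref{l:bn} with $k=2$. Take a grid as before, but with $r_0=CR^\delta r\vartheta$. If $T^*$ meets a cell $b$, then the axis of $T$ meets $3b$. Conservation of the $L^2$ norm gives $\|Z_b\|\lesssim\alpha r_0$, so \eqref{HS} yields
\begin{equation}\label{cubic}
\sum_b\|Z_b\|_{\mathcal C^3}^3\lesssim_HR^{2\delta}\alpha^2r^2\vartheta^3\tr(\Pi A(w)).
\end{equation}
Define $B$, $N$, $c_P$ and $u$ as in the previous proof; the eigenvectors now lie in the range of $\Pi$.

For a cube $c$, let $\E_\nu(c)$ be the sum of $c_Pc_P^*$ over the bundles in $\PP_\nu$ whose axes meet $3c$. For a row, sum over the bundles counted for at least one of its cubes. An axis has direction $v_\nu+O(1/H)$, so it is counted for $O(1)$ rows of a given cube. Hence \eqref{energy} holds. Let $u_{b,\nu}$ be the part of $u_\nu$ counted in $\E_\nu(b)$; on $b$ it equals $u_\nu$ up to a negligible error.

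Let $\G_{b,\nu}$ be the span of the packets of $\PP_\nu$ in $L^2(w_b)$. A $\kappa(K)$-narrow set lies in $O(1)$ caps $\tau$. Therefore the form $\int w_b(|\sum_\nu f_\nu|^2-C\sum_\tau|\sum_{\nu\subset\tau}f_\nu|^2)$ is nonpositive on narrow sets. Apply Lemma~\ref{l:bn} and decompose $u_{b,\nu}$ as before. This time, expand the squares containing $Y$ as sums over pairs $\nu,\nu'$. Since the $Y_{b,\nu}$ are contractions, the pairs that are not distant contribute at most $C\sum_\nu\int w|u_\nu|^2$, which is absorbed. Thus
\[
\mu N\lesssim\sum_{\nu,\nu'\text{ distant}}\sum_b\Big|\int w_b\langle Y_{b,\nu}u_{b,\nu},Y_{b,\nu'}u_{b,\nu'}\rangle\Big|.
\]
By H\"older's inequality for Schatten norms, each integral is at most
\[
\|Z_b\|_{\mathcal C^3}\,\|Y_{b,\nu}\E_\nu(b)Y_{b,\nu}\|_{\mathcal C^{3/2}}^{1/2}\,\|Y_{b,\nu'}\E_{\nu'}(b)Y_{b,\nu'}\|_{\mathcal C^{3/2}}^{1/2}.
\]
Summing with \eqref{bn1} and \eqref{cubic} gives $\mu^3N\lesssim R^{C\delta}\alpha^2r^2\vartheta^3\tr(\Pi A(w))$. This proves \eqref{stepB}. \qed

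\section{Proof of the broad--narrow lemma}\label{s:entropy}

As in Guth's proof of the multilinear Kakeya inequality \cite{Guth}, we apply a Loomis--Whitney inequality at every scale. We use its form for conditional quantum entropy; compare \cite{BSW}. The idea that a large entropy acts as a linear operator on superpositions of a few states, and commutes with local operations, comes from the physics literature \cite{ADS,Harlow}. We prove the version that we need.

\subsection{Normalization}
Put $\epsilon=\delta/10$. We omit the index $\nu$ when it is fixed. Set $\E'(c_*)=I$. If $c$ is a subcube or a row of $c'\in\D_j$, set
\[
\E'(c)=(2C_0)^{j-J-2}\E(c)+\tfrac12H^{-n-1}\E'(c').
\]
Then $\E'$ satisfies \eqref{energy} with constant $1$, and $\E(b)\le(2C_0)^{J+1}\E'(b)\lesssim H^{\epsilon J}\E'(b)$ for large $H$. So we may assume that
\begin{equation}\label{norm}
C_0=1,\qquad\E(c_*)=I,\qquad H^{-n-2}\E(c')\le\E(c)\le\E(c'),
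\end{equation}
provided that we prove \eqref{bn1} with $8\epsilon$ in place of $\delta$.

Fix a large $H$, and suppose that the lemma fails for some $\eta$. Take a sequence of counterexamples with $C_1\to\infty$ and $\sum_b\|u_b\|^2=1$. Then $J\to\infty$, since $Y=I$ works for bounded $J$. Put $\ell=J\log H$.

All limits below are taken along a fixed free ultrafilter. Let $\mathcal H$ be the ultraproduct of the spaces $\bigoplus_b\G_b\otimes\CC^N$, that is, the Hilbert space of bounded sequences modulo those whose norms tend to $0$. Bounded sequences of operators act on $\mathcal H$. For $0\le t\le1$, we distinguish two algebras of such sequences, both block diagonal with respect to the cubes $c\in\D_{\lfloor tJ\rfloor}$:
\begin{itemize}
\item in $\mathcal A_t$, the block at $c$ acts only on the factor $\bigoplus_{b\subset c}\G_b$;
\item in $\mathcal B_t$, the block at $c$ acts only on the factor $\CC^N$.
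\end{itemize}
These two algebras commute, and each is spanned by its sequences of unitaries.

\subsection{Entropy as an operator}
Let $\Theta=(\Theta(b))_b$ be a family of positive semidefinite matrices. Write $|\Theta|=\sum_b\tr\Theta(b)$, and $\Theta(c)=\sum_{b\subset c}\Theta(b)$ for a union $c$ of cells. For partitions $\mathcal P,\mathcal Q$ of the set of cells, put
\[
S(\mathcal P)=-\sum_{c\in\mathcal P}\tr\Theta(c)\log\Theta(c),\qquad S(\mathcal P|\mathcal Q)=S(\mathcal P\vee\mathcal Q)-S(\mathcal Q).
\]
The conditional entropy is homogeneous of degree one in $\Theta$. We use three standard facts \cite[Chapter 11]{NC}.
\begin{itemize}
\item[(S1)] $0\le S(\mathcal P|\mathcal Q)\le|\Theta|\log M$ if each atom of $\mathcal Q$ meets at most $M$ atoms of $\mathcal P$.
\item[(S2)] $S(\mathcal P|\mathcal Q)$ does not increase when $\mathcal Q$ is refined. This is strong subadditivity \cite{LiebRuskai}.
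\item[(S3)] The relative entropy $\tr X(\log X-\log X')$ is subadditive in the pair $(X,X')$.
\end{itemize}

For a vector $f=(f_b)_b$, let $\Theta^f(b)$ be the partial trace of $|f_b\rangle\langle f_b|$ over $\G_b$. Let $\mathcal R_j^\nu$ be the partition into the $\nu$-rows of the cubes of $\D_j$. For a bounded sequence $f$ and an interval $\mathcal I=(t,t']\subset(0,1]$, define, with respect to $\Theta^f$,
\[
h_{\mathcal I}(f)=\lim\frac1\ell\sum_{j/J\in\mathcal I}S(\D_{j-1}|\D_j),\qquad
g_{\nu,\mathcal I}(f)=\lim\frac1\ell\sum_{j/J\in\mathcal I}S(\D_{j-1}|\mathcal R_j^\nu).
\]
By (S1) and (S2), $0\le g_{\nu,\mathcal I}(f)\le h_{\mathcal I}(f)\le(n+1)|\mathcal I|\,\|f\|^2$.

\begin{lemma}\label{l:op}
These functionals are the quadratic forms of positive operators $\mathbf h_{\mathcal I}$ and $\mathbf g_{\nu,\mathcal I}$ on $\mathcal H$, which commute with $\mathcal A_t$ and with $\mathcal B_{t'}$. All these operators, for all $\nu$ and $\mathcal I$, commute with one another.
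\end{lemma}

\begin{proof}
Given two families $\Theta,\Theta'$, consider $\Delta(\mathcal P)=S_\Theta(\mathcal P)+S_{\Theta'}(\mathcal P)-S_{\Theta+\Theta'}(\mathcal P)$. This is the entropy, conditional on $\mathcal P$, of the label that distinguishes the two families. By (S1) and (S2), it lies between $0$ and $|\Theta+\Theta'|\log2$, and it is monotone along the chain $\D_0,\mathcal R_1^\nu,\D_1,\mathcal R_2^\nu,\dots$. Each of our sums consists of increments of $S$ along disjoint links of this chain. It is therefore additive in $\Theta$, up to an error at most $|\Theta+\Theta'|\log2$.

Since $\ell\to\infty$ and $\Theta^{f+f'}+\Theta^{f-f'}=2\Theta^f+2\Theta^{f'}$, the functionals satisfy the parallelogram law. They are also bounded and homogeneous of degree two. By the Jordan--von Neumann argument, they are bounded Hermitian quadratic forms on $\mathcal H$.

Unitaries in $\mathcal A_t$ preserve $\Theta(c)$ for $c\in\D_{\lfloor tJ\rfloor}$. Unitaries in $\mathcal B_{t'}$ preserve $S(\mathcal P)$ for every $\mathcal P$ refining $\D_{\lfloor t'J\rfloor}$. Both thus preserve the forms, and so commute with the operators.

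Next let $O$ be one of the operators for an interval in $(t,1]$, and $O'$ one for an interval in $(0,t]$. Let $f\in\mathcal H$ and $f'=e^{isO}f$ with $s\in\R$. Then $\langle Xf,f\rangle=\langle Xf',f'\rangle$ for all $X\in\mathcal A_t$. Regard the component $f_c$ at $c\in\D_{\lfloor tJ\rfloor}$ as a linear map from $\CC^N$ to $\bigoplus_{b\subset c}\G_b$. By trace duality, $\sum_c\|f_cf_c^*-f'_c{f'_c}^*\|_{\mathcal C^1}\to0$. Polar decomposition and the Powers--St\o rmer inequality \cite{PS} give
\[
\min_{U\text{ unitary}}\|f_cU-f'_c\|_{\mathcal C^2}^2\le\|(f_cf_c^*)^{1/2}-(f'_c{f'_c}^*)^{1/2}\|_{\mathcal C^2}^2\le\|f_cf_c^*-f'_c{f'_c}^*\|_{\mathcal C^1}.
\]
Hence $f'=Uf$ for a unitary $U\in\mathcal B_t$, and so $\langle O'f',f'\rangle=\langle O'f,f\rangle$. As $f$ and $s$ are arbitrary, $O$ and $O'$ commute.

Thus operators belonging to disjoint intervals commute. In general, subdivide both intervals by a common partition of mesh $1/L$, and expand the commutator. Only the diagonal terms survive. Their total norm is $O(1/L)$, and we let $L\to\infty$.
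\end{proof}

We omit $\mathcal I$ from the notation when $\mathcal I=(0,1]$.

\subsection{Transversality}
\begin{lemma}\label{l:LW}
If $H$ is large depending on $\kappa$ and $\epsilon$, then $\sum_{i=0}^k\mathbf g_{\nu_i}\le\mathbf h+\epsilon$ whenever $|v_{\nu_0}\wedge\dots\wedge v_{\nu_k}|\ge\kappa$.
\end{lemma}

\begin{proof}
Complete $v_{\nu_0},\dots,v_{\nu_k}$ to a basis of $\R^{n+1}$ by an orthonormal basis of their orthogonal complement. Fix $j$, and let $|\Theta|=1$. For $0\le i\le n$, let $\mathcal Y_i$ be the partition that records the cube of $\D_j$ and the integer part of the $i$th coordinate of the centre of the cube of $\D_{j-1}$, in units of $r_0H^{j-1}$. Put $\mathcal Y^i=\bigvee_{i'\ne i}\mathcal Y_{i'}$.

A $\nu_i$-row meets $O_\kappa(1)$ atoms of $\mathcal Y^i$, and an atom of $\mathcal Y^i\vee\mathcal Y_i$ contains $O_\kappa(1)$ cubes of $\D_{j-1}$. By (S1) and (S2),
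\[
S(\D_{j-1}|\mathcal R_j^{\nu_i})\le S(\mathcal Y_i|\mathcal Y^i)+C_\kappa\le S(\mathcal Y_i|\D_j\vee\mathcal Y_0\vee\dots\vee\mathcal Y_{i-1})+C_\kappa.
\]
The sum over $i\le k$ telescopes to at most $S(\D_{j-1}|\D_j)+(k+1)C_\kappa$. After summing in $j$ and dividing by $\ell$, the error is $(k+1)C_\kappa/\log H$.
\end{proof}

\subsection{Comparison with the energy}
Fix $\nu$, and put $O_{\mathcal I}=\mathbf h_{\mathcal I}-\mathbf g_{\nu,\mathcal I}$. Let $\mathbf e_t\in\mathcal B_t$ have blocks $-\ell^{-1}\log\E(c)$. By \eqref{norm}, this sequence is bounded and $\mathbf e_1=0$.

\begin{lemma}\label{l:en}
For all $s>0$, $\exp(-s\mathbf e_0)\le\exp(-s(\mathbf h-\mathbf g_\nu))$.
\end{lemma}

\begin{proof}
Put $e_j=-\sum_{c\in\D_j}\tr\Theta(c)\log\E(c)$. Operator monotonicity of the logarithm, (S3) and \eqref{energy} give
\[
e_{j-1}\ge-\sum_{\mathsf r\in\mathcal R_j^\nu}\tr\Theta(\mathsf r)\log\E(\mathsf r)\ge S(\mathcal R_j^\nu)-S(\D_j)+e_j.
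\]
For $\mathcal I=(t,t']$, set $X=\mathbf e_t$ and $X'=\mathbf e_{t'}+O_{\mathcal I}$. Summing in $j$ shows that $X\ge X'$.

The exponential is not operator monotone, so we use the fact that $X$ and $X'$ are close. Iterate \eqref{norm}, apply the operator monotone function $x^{|s|/\ell}$, and invert if $s<0$. Since $O_{\mathcal I}$ commutes with $\mathbf e_{t'}$ and has norm $O(|\mathcal I|)$, we obtain
\[
e^{-sX}\le e^{C|s||\mathcal I|}e^{-sX'},\qquad s\in\R.
\]
Equivalently, $\|e^{-sX/2}e^{sX'/2}\|^2\le e^{C|s||\mathcal I|}$. Hence the entire function $F(s)=e^{sX'/2}e^{-sX}e^{sX'/2}$ is bounded by $e^C$ on the complex disc $|s|\le1/|\mathcal I|$. Moreover $F(0)=I$ and $F'(0)=X'-X\le0$. By Cauchy's estimates, for fixed $s>0$ and short $\mathcal I$,
\[
e^{-sX}\le(1+Cs^2|\mathcal I|^2)e^{-sX'}.
\]
By Lemma~\ref{l:op}, $O_{(0,t]}$ commutes with $X$ and $X'$. Multiplying by $e^{-sO_{(0,t]}}$ therefore gives
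\[
e^{-s(\mathbf e_t+O_{(0,t]})}\le(1+Cs^2|\mathcal I|^2)\,e^{-s(\mathbf e_{t'}+O_{(0,t']})}.
\]
Apply this to $L$ consecutive intervals of length $1/L$, and let $L\to\infty$.
\end{proof}

\subsection{Conclusion}
A \emph{$\nu$-test} is an element $Y\in\mathcal B_0$ with blocks $Y_b\ge0$ such that, along the sequence,
\[
\sum_b\tr\big(\E_\nu(b)^{1/2}Y_b\E_\nu(b)^{1/2}\big)^{\frac{k+1}k}=O(e^{8\epsilon\ell}N).
\]
The tests form a convex cone. Let $\mathcal K_\nu\subset\mathcal H$ be the closed span of their ranges. Let $P_\nu$ be the spectral projection on which $(k+1)\mathbf g_\nu>\mathbf h+\epsilon$. We claim that
\begin{equation}\label{range}
\operatorname{Ran}(I-P_\nu)\subset\mathcal K_\nu.
\end{equation}

It suffices to consider a unit vector $f\in\operatorname{Ran}(I-P_\nu)$ in a spectral subspace $\{x\le\mathbf h\le x+\epsilon\}$. Then $f$ lies in the spectral subspace $\{\mathbf h-\mathbf g_\nu\ge x'-\epsilon\}$, where $x'=\frac k{k+1}x$. Define two projections in $\mathcal B_0$ by their blocks:
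\[
G_b=\one\big(\E_\nu(b)\le e^{-\ell(x'-2\epsilon)}\big),\qquad
G'_b=\one\big(\Theta^f(b)\ge N^{-1}e^{-\ell(x+2\epsilon)}\big).
\]
By Lemma~\ref{l:en}, for every $s>0$,
\[
\|(I-G)f\|^2\le e^{s(x'-2\epsilon)}\langle e^{-s\mathbf e_0}f,f\rangle\le e^{-s\epsilon}.
\]
So $Gf=f$.

Next put $f'=(I-G')f$. The singular value decomposition of each $f_b$ shows that $f'\in\mathcal A_0f$. Since $\mathcal A_0$ commutes with $\mathbf h$, we get $\langle\mathbf hf',f'\rangle\le(x+\epsilon)\|f'\|^2$. On the other hand, for the family $\Theta^{f'}$,
\[
S(\D_0)\ge|\Theta^{f'}|\big(\log N+\ell(x+2\epsilon)\big),\qquad S(\D_J)\le|\Theta^{f'}|\log N+1.
\]
So $\langle\mathbf hf',f'\rangle\ge(x+2\epsilon)\|f'\|^2$, and $f'=0$.

Thus $Y=GG'G$ fixes $f$. The blocks $\E_\nu^{1/2}Y_b\E_\nu^{1/2}$ have norm at most $e^{-\ell(x'-2\epsilon)}$ and total rank $O(Ne^{\ell(x+2\epsilon)})$. Hence $Y$ is a test, which proves \eqref{range}.

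As $Y$ runs over the $\nu$-tests, the operators $Y(I+Y)^{-1}$ are tests bounded by $I$. They form an increasing net converging strongly to the projection onto $\mathcal K_\nu$. Write our sequence of counterexamples as $u=\sum_\nu u_\nu\in\mathcal H$. Let $f_\nu$ be the projection of $u_\nu$ onto $\mathcal K_\nu^\perp$, and let $f=\sum_\nu f_\nu$. We can choose $\nu$-tests $0\le Y_\nu\le I$ so that $u''=\sum_\nu(I-Y_\nu)u_\nu$ is as close to $f$ as we please. In particular $f_\nu$ has only a $\nu$-component, and $P_\nu f_\nu=f_\nu$ by \eqref{range}.

For $V\subset\Omega$, put $P_V=\prod_{\nu\in V}P_\nu\prod_{\nu\notin V}(I-P_\nu)$. By Lemma~\ref{l:op}, these are mutually orthogonal projections with sum $I$, and they commute with $\mathcal A_0$. This algebra contains $Q=(Q_b)_b$ and the projections onto the $\nu$-components. By Lemma~\ref{l:LW}, $P_V=0$ unless $V$ is $\kappa$-narrow. Moreover, $P_Vf=\sum_{\nu\in V}P_Vf_\nu$ has components only in $V$. Therefore
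\[
\langle Qf,f\rangle=\sum_V\langle QP_Vf,P_Vf\rangle\le0.
\]
We can thus arrange that $\langle Qu'',u''\rangle<\eta$. Then \eqref{bn2} holds for infinitely many members of the sequence.

Finally, $Y\E Y$ has the same nonzero eigenvalues as $\E^{1/2}Y^2\E^{1/2}\le\E^{1/2}Y\E^{1/2}$. So \eqref{bn1}, with exponent $8\epsilon$, holds along the sequence with a fixed constant. This contradicts $C_1\to\infty$, and proves Lemma~\ref{l:bn}. \qed

\appendix

\section{Proof of Lemma~\ref{l:dec}}\label{a:dec}

The lemma combines narrow decoupling for the cone \cite{Harris,OW} with the weighted form of refined decoupling in \cite{CIW}. We derive it from the following theorem of Bourgain and Demeter \cite{BD}. Let $k\ge3$ and $r=\frac{2k}{k-2}$. Suppose that the $\widehat F_\tau$ are supported in boundedly overlapping sectors of aperture $O(1/K)$ in the $O(K^{-2})$-neighbourhood of the truncated light cone in $\R^k$. Then
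\begin{equation}\label{BD}
\Big\|\sum_\tau F_\tau\Big\|_r^2\le C_\delta K^\delta\sum_\tau\|F_\tau\|_r^2.
\end{equation}
For $k=2$ there are $O(1)$ caps, and the lemma follows from \eqref{basic}. So let $k\ge3$.

First, \eqref{BD} holds in $\R^{n+1}$ for sectors over caps of side $1/K$ within $O(1/K)$ of a bounded flat set $S$. This is trivial if $\operatorname{diam}S\le1/K$. Otherwise we rescale so that $\operatorname{diam}S\sim1$, which replaces $K$ by $K\operatorname{diam}S$. The frequencies over $S$ span a space of dimension at most $k$ containing two well-separated null vectors. A Lorentz transformation of bounded norm maps this space into $\R^k\times\{0\}$, with the cone in standard form. The last $n+1-k$ frequency coordinates are then $O(1/K)$ on our sectors. So their projections to $\R^k$ satisfy the hypothesis of \eqref{BD}, and Fubini's theorem applies.

For a probability measure $\pi$, put
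\[
\mathcal J(f,\pi)=\int(w^q*\pi)^{1/q}(|f|^r*\pi)^{2/r}.
\]
Since $\frac1q+\frac2r=1$, H\"older's inequality gives
\[
\int w|f|^2\le\mathcal J(f,\pi)\le\mathcal J(f,\pi*\pi').
\]
Fix a large $K$, and a nonzero Schwartz function $\Psi$ with Fourier support in the unit ball. For a cap $\sigma$, let $\pi_\sigma$ be the probability density proportional to $|\Psi(K^{-2}L_\sigma z)|^r$, and let $f_\sigma=\sum_{\tau\subset\sigma}f_\tau$. Rescaling preserves flatness. We apply \eqref{BD} to $f_\sigma$ times translates of $\Psi(K^{-2}L_\sigma\,\cdot)$, and then Minkowski's inequality. This gives
\[
\mathcal J(f_\sigma,\pi*\pi_\sigma)\le C_\delta K^\delta\sum_{\sigma'}\mathcal J(f_{\sigma'},\pi*\pi_\sigma),
\]
where $\sigma'\subset\sigma$ runs over the caps that are $K$ times smaller.

Iterate these two inequalities down to side $\theta$, using the triangle inequality for a last incomplete step. Then convolve with a normalized $K^2$-dilate of $\chi_\tau^{D'}$, where $D'$ is large, and apply \eqref{conv} to each factor $\pi_\sigma$. If $K$ is large, we obtain
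\[
\int w\Big|\sum_\tau f_\tau\Big|^2\lesssim\theta^{-2\delta}\sum_\tau\int M_\tau^{D'}w\,(|f_\tau|^r*\chi_\tau^{D'})^{2/r}.
\]
By Bernstein's inequality, $(|f_\tau|^r*\chi_\tau^{D'})^{2/r}\lesssim|f_\tau|^2*\chi_\tau^D$. By Jensen's inequality, $(M_\tau^{D'}w)*\chi_\tau^D\lesssim M_\tau^Dw$. The lemma follows. \qed

\section{Proof of Proposition~\ref{p:C}}\label{a:plank}

Replacing $\chi_\tau$ by a pointwise comparable kernel, we may assume that $\widehat\chi_\tau$ is supported in the image $\tau^\circ$ of the unit ball under $L_\tau^{\mathsf T}$. For $\zeta=(\zeta_+,\zeta',\zeta_-)$, put
\[
F_\zeta(\omega)=\zeta\cdot v(\omega)=\tfrac12\zeta_+|\omega|^2-\zeta'\cdot\omega+\zeta_-.
\]
If $\tau$ has side $\theta$, then $\tau^\circ$ is comparable to the set where $|\zeta_+|\le1$, $|\nabla F_\zeta(\omega_\tau)|\le\theta$ and $|F_\zeta(\omega_\tau)|\le\theta^2$. We need two geometric facts.

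First, for a cap $\tilde\sigma$ of side $\phi\ge\theta$,
\begin{equation}\label{overlap}
\#\{\tau\subset\tilde\sigma:\zeta\in\tau^\circ\}\lesssim\frac{(\phi/\theta)^{n-3}}{|\zeta|+\theta^2}.
\end{equation}
To see this, note that on the unit cube the set $\{|F_\zeta|\le\epsilon\}$ has measure $O(\epsilon/|\zeta|)$. Indeed, either $|F_\zeta|\sim|\zeta|$, or $|\nabla F_\zeta|\sim|\zeta|$, or the set lies in a spherical shell of that volume in $\R^{n-1}$. Rescaling to $\tilde\sigma$ gives the bound $O(\phi^{n-3}\epsilon/|\zeta|)$. Since $|F_\zeta|\lesssim\theta^2$ on each cap counted, this and the trivial count prove \eqref{overlap}.

Second, let $0<d\lesssim1$, and let $\tilde\sigma\supset\tau$ have side $\phi\sim\min\{1,\theta/d\}$. Taylor's formula for $F_\zeta$ shows that
\begin{equation}\label{nest}
\tau^\circ\cap\{|\zeta|\sim d\}\subset Cd\,\tilde\sigma^\circ.
\end{equation}
As $\tilde\sigma$ varies, the sets on the right have bounded overlap in $\{|\zeta|\sim d\}$. Indeed, for small $\phi$, membership forces $|\zeta_+|\sim d$ and $|\omega_{\tilde\sigma}-\zeta'/\zeta_+|\lesssim\phi$.

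Suppose that $g\ge0$ satisfies \eqref{frost}. Let $g_d$ be its Littlewood--Paley pieces, for dyadic $\theta_i^2\le d\lesssim1$, with the lowest piece including the origin. Then
\[
\|g_d\|_\infty\lesssim d,\qquad\|g_d\|_2^2\lesssim d\|g\|_1.
\]
Plancherel's theorem and \eqref{overlap} give, for caps $\tau$ of level $i$,
\begin{equation}\label{L2}
\sum_{\tau\subset\tilde\sigma}\|g*\chi_\tau\|_2^2\lessapprox(\phi/\theta_i)^{n-3}\|g\|_1.
\end{equation}

By H\"older's inequality, it suffices to prove the proposition for $r=n-1$ and $r=2$.

\emph{The case $r=n-1$.}
By \eqref{overlap} and \eqref{nest}, a frequency of $w_d$ lies in $O(d^{2-n})$ of the sets $\tau^\circ$. Hence
\[
\sum_\tau\|w_d*\chi_\tau\|_{n-1}^{n-1}\lesssim d^{n-3}d^{2-n}\|w_d\|_2^2\lesssim\|w\|_1.
\]
We sum in $d$ and use $w_{\sigma,\alpha}*\chi_\tau\lesssim w*\chi_\tau$.

\emph{The case $r=2$.}
If $\alpha\lesssim\theta_j$, use \eqref{L2} with $\phi=1$. Otherwise, for $d\ge c\alpha$, let $\tilde\sigma\supset\sigma$ be the cap of side $\phi\sim\theta_j/d$. Let $w_{d,\tilde\sigma}$ be a smooth frequency projection of $w_d$ whose symbol equals $1$ on $Cd\,\tilde\sigma^\circ$. By \eqref{nest} and the bounded overlap,
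\[
w_d*\chi_\sigma=w_{d,\tilde\sigma}*\chi_\sigma,\qquad\sum_{\tilde\sigma}\|w_{d,\tilde\sigma}\|_2^2\lesssim d\|w\|_1.
\]
Let $g^{d,\tilde\sigma}$ be the restriction of $|w_{d,\tilde\sigma}|$ to the set where it exceeds $c\alpha/\log R$. It satisfies \eqref{frost}, since the projections have kernels bounded in $L^1$. Also $\sum_{\tilde\sigma}\|g^{d,\tilde\sigma}\|_1\lessapprox(d/\alpha)\|w\|_1$.

For small $c$, the frequencies below $c\alpha$ and the discarded parts contribute at most $\alpha/2$ to $w*\chi_\sigma$. Hence $w_{\sigma,\alpha}\le2\sum_{d\ge c\alpha}g^{d,\tilde\sigma}*\chi_\sigma$. By \eqref{conv} and \eqref{L2},
\[
\sum_\sigma\sum_{\tau\subset\sigma}\|w_{\sigma,\alpha}*\chi_\tau\|_2^2\lessapprox\sum_{d\ge c\alpha}\Big(\frac{\theta_j}{d\theta_i}\Big)^{n-3}\frac d\alpha\,\|w\|_1\lessapprox\Big(\frac{\theta_j}{\alpha\theta_i}\Big)^{n-3}\|w\|_1,
\]
where the last step uses $n\ge4$. \qed

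\begin{thebibliography}{99}
\bibitem{ADS} A. Almheiri, X. Dong and B. Swingle, \emph{Linearity of holographic entanglement entropy}, arXiv:1606.04537.
\bibitem{BSW} M. Berta, D. Sutter and M. Walter, \emph{Quantum Brascamp--Lieb dualities}, arXiv:1909.02383.
\bibitem{BKS} N. Bez, S. Kinoshita and S. Shiraki, \emph{Boundary Strichartz estimates and pointwise convergence for orthonormal systems}, arXiv:2306.14536.
\bibitem{BLN} N. Bez, S. Lee and S. Nakamura, \emph{Maximal estimates for the Schr\"odinger equation with orthonormal initial data}, Selecta Math. 26 (2020).
\bibitem{Bourgain} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. 130 (2016).
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
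\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, arXiv:2302.11877.
\bibitem{Cowling} M. Cowling, \emph{Pointwise behavior of solutions to Schr\"odinger equations}, Lecture Notes in Math. 992, Springer, 1983.
\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).
\bibitem{FS} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. 139 (2017).
\bibitem{Guth} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015).
\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020).
\bibitem{Harlow} D. Harlow, \emph{The Ryu--Takayanagi formula from quantum error correction}, Comm. Math. Phys. 354 (2017).
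\bibitem{Harris} T. L. J. Harris, \emph{Improved decay of conical averages of the Fourier transform}, Proc. Amer. Math. Soc. 147 (2019).
\bibitem{KKS} S. Kinoshita, H. Ko and S. Shiraki, \emph{Maximal estimates for orthonormal systems of wave equations}, arXiv:2508.19446.
\bibitem{KLS} H. Ko, S. Lee and S. Shiraki, \emph{Maximal estimates for orthonormal systems of wave equations with sharp regularity}, arXiv:2508.19451.
\bibitem{LiebRuskai} E. H. Lieb and M. B. Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. 14 (1973).
\bibitem{LR} R. Luc\`a and K. M. Rogers, \emph{A note on pointwise convergence for the Schr\"odinger equation}, Math. Proc. Cambridge Philos. Soc. 166 (2019).
\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000.
\bibitem{OW} Y. Ou and H. Wang, \emph{A cone restriction estimate using polynomial partitioning}, J. Eur. Math. Soc. 24 (2022).
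\bibitem{PS} R. T. Powers and E. St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).
\bibitem{Walther} B. G. Walther, \emph{Some $L^p(L^\infty)$- and $L^2(L^2)$-estimates for oscillatory Fourier transforms}, in Analysis of Divergence, Birkh\"auser, 1999.
\end{thebibliography}

\end{document}
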